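\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\V}{\mathcal V^\kappa}
\newcommand{\A}{\mathcal A_\kappa}
\newcommand{\D}{\mathcal D}
\newcommand{\dn}{\partial_{\mathbf n}}
\newcommand{\gG}{\nabla_\Gamma}
\newcommand{\Gt}{\widetilde G_1}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\mO}[1]{\langle #1\rangle_\Omega}
\newcommand{\mG}[1]{\langle #1\rangle_\Gamma}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\inter}{int}

\title{Weak solutions of the Cahn--Hilliard system with dynamic boundary
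conditions: A necessary and sufficient condition on the potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the pairs of a bulk potential $F$ and a surface potential $G$ for
which the Cahn--Hilliard system of Liu and Wu has weak solutions. Earlier
results require a growth condition or the domination of $F'$ by $G'$. For
$C^{1,1}$ perturbations of arbitrary convex potentials, on a Lipschitz domain,
with or without surface diffusion, we prove that a weak solution exists for
every admissible initial datum if and only if
$\dom F\cap\inter\dom G\subset\inter\dom F$. If this condition fails, there are
smooth data, separated from the singularities, that admit no weak solution.
Existence is then restored by a reaction term on the wall. In all cases the
phase field is unique and each term in the equation for the surface chemical
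potential is square integrable. The proofs rest on an elliptic estimate whose
constant depends only on the domain.
\end{abstract}

\section{Introduction}

The separation of a binary mixture is influenced by the walls of its container.
Liu and Wu \cite{LW} proposed to describe this effect by two Cahn--Hilliard
equations, one in a bounded domain $\Om\subset\R^d$ and one on its boundary
$\Ga$. With the interface parameter set to one, their model is
\begin{subequations}\label{CH}
\begin{align}
&\partial_t\phi=\Delta\mu,\qquad \mu=-\Delta\phi+F'(\phi)
  &&\text{in }\Om_T:=\Om\times(0,T),\\
&\partial_t\phi=\Delta_\Ga\mu_\Ga,\qquad
 \mu_\Ga=-\kappa\Delta_\Ga\phi+\dn\phi+G'(\phi),\qquad \dn\mu=0
  &&\text{on }\Ga_T:=\Ga\times(0,T),\\
&\phi(0)=\phi_0 &&\text{in }\overline\Om .
\end{align}
\end{subequations}
Here $\phi$ is the phase field, $\mu$ and $\mu_\Ga$ are the chemical potentials,
and $\kappa\ge0$ is the coefficient of surface diffusion. The mean values of
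$\phi$ over $\Om$ and over $\Ga$ are conserved, and the free energy
\[
E(\phi)=\int_\Om\frac12|\nabla\phi|^2+F(\phi)
 +\int_\Ga\frac\kappa2|\gG\phi|^2+G(\phi)
\]
decreases in time. The potentials have the form $F=F_1+F_2$ and $G=G_1+G_2$,
with convex parts $F_1,G_1$ and regular parts $F_2,G_2$. The standard choices
for a convex part are the quartic $r^4$, the logarithmic entropy
$\frac\theta2[(1+r)\ln(1+r)+(1-r)\ln(1-r)]$, and the obstacle potential, which
is zero on $[-1,1]$. The last two are finite on $[-1,1]$ and equal to $+\infty$
elsewhere.

The main existence results for \eqref{CH} are the following.
\begin{itemize}
\item Liu and Wu \cite{LW} treated regular potentials, under a geometric
condition on $\Om$ if $\kappa=0$.
\item Garcke and Knopf \cite[Theorem 4.3]{GK} removed that condition by viewing
\eqref{CH} as a gradient flow. They allow Lipschitz domains and all
$\kappa\ge0$. Their potentials are $C^1$ on $\R$ and satisfy
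$|F_1'|\le\eps F_1+C_\eps$ and $|G_1'|\le\eps G_1+C_\eps$ for every $\eps>0$.
This rules out exponential growth and all singular potentials.
\item Colli, Fukao and Wu \cite{CFW} admitted nonsmooth convex parts, for
smooth domains and $\kappa>0$, under the domination condition
\begin{equation}\label{dom}
\dom\partial G_1\subset\dom\partial F_1,\qquad
|(\partial F_1)^\circ|\le C\big(1+|(\partial G_1)^\circ|\big)
\quad\text{on }\dom\partial G_1,
\end{equation}
where $^\circ$ denotes the element of least modulus. This condition goes back
to \cite{CC}.
\item Colli, Fukao and Scarpa \cite{CFS} treated $\kappa=0$ on smooth domains
under \eqref{dom}. There the boundary nonlinearity is only an element of
$L^2(0,T;H^{-1/2}(\Ga))$. It is shown to be a function, and the limit
$\kappa\to0$ is shown to have rate $\kappa^{1/2}$, if the two graphs dominate
each other.
\end{itemize}
Domination is also assumed in the more general bulk-surface theory of Knopf and
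Stange \cite{KS} and, at the level of the potentials, in the recent work
\cite{CFL} on a related transmission problem.

We show that neither growth nor domination is relevant for existence. What
matters is the condition
\begin{equation}\label{C}\tag{C}
\dom F\cap\inter\dom G\subset\inter\dom F ,
\end{equation}
where $\dom$ is the set on which a potential is finite. It fails exactly if $F$
is finite at an endpoint of its domain and $G$ is finite on both sides of that
point. Let $\Om$ be a Lipschitz domain, let $\kappa\ge0$, let $F_1,G_1$ be
convex and lower semicontinuous, and let $F_2',G_2'$ be Lipschitz continuous.
Our main result (Theorems \ref{T:ex} and \ref{T:non}) is:
\begin{quote}
\emph{System \eqref{CH} has a weak solution on $[0,T]$ for every admissible
initial datum if and only if \eqref{C} holds.}
\end{quote}
The existence part needs only the assumptions of \cite{GK} on $F_2$ and $G_2$.
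Condition \eqref{C} holds for every $G$ if $F$ is finite on $\R$, or if $F$
tends to $+\infty$ at the finite endpoints of its domain. It also holds for a
logarithmic bulk potential with an obstacle surface potential, a pair excluded
by \eqref{dom}. It fails for a logarithmic or obstacle bulk potential with a
quartic surface potential.

Whether or not \eqref{C} holds, the system has a solution with a unique phase
field once $G$ is set to $+\infty$ outside $\overline{\dom F}$. This adds a
reaction term where $\phi$ touches an endpoint of $\dom F$ on the wall. The
trace of $\phi$ belongs to $L^2(0,T;H^1(\Ga))$, even for $\kappa=0$, and the
equation for $\mu_\Ga$ holds term by term in $L^2(\Ga_T)$. As a consequence, the
rate $\kappa^{1/2}$ of \cite{CFS} holds for all pairs of potentials and on
Lipschitz domains.

The closest precursor is the work of Miranville and Zelik \cite{MZ} on a
boundary condition of Allen--Cahn type, with a singular $F$, a regular $G$,
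$\kappa>0$ and a smooth domain. They introduced variational solutions, which may
violate the boundary condition. They showed that this does not happen if
$F(\pm1)=\infty$, and that it can otherwise be provoked by a large external
force. See also \cite{CGM}, and \cite{AIMT1,AIMT2} for the $L^1$ theory of
elliptic problems with two monotone graphs. Our counterexamples involve no
external force, and they exist for every domain, every $\kappa$ and every pair
violating \eqref{C}.

Section 2 fixes the assumptions. Section 3 identifies the subdifferential of the
convex part of $E$ and contains the key estimate. It combines three known tools:
comparison with a homogeneous Dirichlet problem, familiar from the $L^1$ theory,
the Modica--Mortola inequality \cite{MM}, and the Rellich identity. Sections 4
and 5 prove existence and uniqueness, using the time discretization and the
truncation argument of \cite{GK}. Section 6 proves that \eqref{C} is necessary.
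Section 7 discusses the integrability of $F'(\phi)$.

\section{Preliminaries}

\begin{enumerate}
\item[\textbf{(P1)}] We fix $T>0$, $\kappa\ge0$ and a bounded Lipschitz domain
$\Om\subset\R^d$, $d\in\{2,3\}$. Its boundary $\Ga$ is connected, which is
needed, as in \cite{GK}, to invert $\Delta_\Ga$ on functions of mean zero. We
write $(\cdot,\cdot)_\Om$ and $\|\cdot\|_\Om$ for the inner product and norm of
$L^2(\Om)$, and $\mO{\cdot}$ for the mean value, with the same notation on
$\Ga$. Traces are not marked. We put $\delta(x)=\operatorname{dist}(x,\Ga)$ and
$T_k(r)=\max\{-k,\min\{r,k\}\}$.

\item[\textbf{(P2)}] The functions $F_1,G_1:\R\to[0,\infty]$ are convex and lower
semicontinuous, and $I:=\inter(\dom F_1\cap\dom G_1)$ is not empty. The
functions $F_2,G_2\in C^1(\R)$ satisfy $|F_2'(r)|+|G_2'(r)|\le C(1+|r|)$. Where
stated, we also assume
\begin{equation}\label{L}\tag{L}
F_2'\text{ and }G_2'\text{ are Lipschitz continuous.}
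\end{equation}
After translating $\phi$ and moving affine functions into $F_2$ and $G_2$, we may
and do assume that $0\in I$ and $F_1(0)=G_1(0)=0$. For $r\neq0$, every
$s\in\partial F_1(r)\cup\partial G_1(r)$ then satisfies $sr\ge0$.

\item[\textbf{(P3)}] Let $K=\overline{\dom F_1}$, $a=\inf K$ and $b=\sup K$. We
define $\Gt=G_1$ on $K$ and $\Gt=+\infty$ outside $K$. The normal cone $N_K(r)$
is $\{0\}$ for $a<r<b$, $[0,\infty)$ for $r=b$ and $(-\infty,0]$ for $r=a$. On
$K$ we have $\partial G_1+N_K\subset\partial\Gt$.

\item[\textbf{(P4)}] Let $\mathcal V^0=H^1(\Om)$ and, for $\kappa>0$,
$\V=\{v\in H^1(\Om): v|_\Ga\in H^1(\Ga)\}$. On $\V$ we define
\[
\A(u,v)=(\nabla u,\nabla v)_\Om+\kappa(\gG u,\gG v)_\Ga,\qquad
\Phi(v)=\frac12\A(v,v)+\int_\Om F_1(v)+\int_\Ga G_1(v).
\]
If $\Phi(v)<\infty$, then $v$ and its trace take values in $K$, so
$G_1(v)=\Gt(v)$ on $\Ga$. For $m\in\R^2$ let
$\V_m=\{v\in\V:\mO v=m_1,\ \mG v=m_2\}$. A datum $\phi_0\in\V_m$ is
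\emph{admissible} if $\Phi(\phi_0)<\infty$, $m_1\in\inter K$ and $m_2\in I$.

\item[\textbf{(P5)}] The inverses of the Neumann Laplacian and of $-\Delta_\Ga$
on functions of mean zero are $(-\Delta)^{-1}$ and $(-\Delta_\Ga)^{-1}$. If
$\mO v=\mG v=0$, we put
\[
\|v\|_*^2=\|\nabla(-\Delta)^{-1}v\|_\Om^2+\|\gG(-\Delta_\Ga)^{-1}v\|_\Ga^2 ,
\]
so that $\|v\|_{H^1(\Om)^*}\le\|v\|_*$. Since $H^1(\Om)$ embeds compactly into
$L^2(\Om)\times L^2(\Ga)$, Ehrling's lemma gives, for every $\eps>0$,
\begin{equation}\label{ehr}
\|v\|_\Om^2+\|v\|_\Ga^2\le\eps\|\nabla v\|_\Om^2+C_\eps\|v\|_{H^1(\Om)^*}^2
\qquad\text{for all }v\in H^1(\Om).
\end{equation}

\item[\textbf{(P6)}] Let $\D$ be the set of all
$u\in H^1(\Om)\cap H^2_{\rm loc}(\Om)$ with $\Delta u\in L^1(\Om)$ for which
there is a function $\dn u\in L^2(\Ga)$ such that
\begin{equation}\label{green}
(\nabla u,\nabla\eta)_\Om+\int_\Om\eta\,\Delta u=(\dn u,\eta)_\Ga
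\qquad\text{for all }\eta\in H^1(\Om)\cap L^\infty(\Om).
\end{equation}
By approximation, it suffices to check this for
$\eta\in C^\infty(\overline\Om)$.

\item[\textbf{(P7)}] Let $F_{1,\lambda},G_{1,\lambda}$ be the Moreau envelopes
of $F_1,G_1$, and let $\beta_\lambda,\gamma_\lambda$ be their derivatives. We use
the following facts from \cite[Chapter II]{B}, and their analogues for $G_1$.
The function $\beta_\lambda$ is Lipschitz, nondecreasing and zero at $0$. As
$\lambda\downarrow0$, we have $F_{1,\lambda}\uparrow F_1$. On
$\dom\partial F_1$ we have $|\beta_\lambda|\le|(\partial F_1)^\circ|$ and
$\beta_\lambda\to(\partial F_1)^\circ$. If $u_j\to u$ and $\xi_j\wto\xi$ in
$L^2$, where either $\xi_j\in\partial F_1(u_j)$, or
$\xi_j=\beta_{\lambda_j}(u_j)$ with $\lambda_j\to0$, then
$\xi\in\partial F_1(u)$ almost everywhere.
\end{enumerate}

\begin{remark}
The restriction on the mean values in {\rm(P4)} only excludes data that are
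constant in $\Om$ or on $\Ga$, with value an endpoint of $K$ or of $I$,
respectively. It is void for the potentials of \cite{GK}. For the logarithmic
potential it cannot be dropped, since $\partial F_1(1)$ is empty.
\end{remark}

\section{The gradient flow structure}

Formally, \eqref{CH} is the gradient flow of $E$ on $\V_m$ for the norm
$\|\cdot\|_*$, see \cite[Section 3]{GK}. To make use of this for general
potentials, we have to identify the subdifferential of $\Phi$. For $u\in\V$,
$f\in L^2(\Om)$ and $g\in L^2(\Ga)$, we write $(f,g)\in\partial\Phi(u)$ if
$\Phi(u)<\infty$ and
\begin{equation}\label{sub}
\Phi(v)\ge\Phi(u)+(f,v-u)_\Om+(g,v-u)_\Ga\qquad\text{for all }v\in\V .
\end{equation}

\begin{theorem}\label{T:ell}
Let $u\in\V$, $f\in L^2(\Om)$ and $g\in L^2(\Ga)$. The following are equivalent.
\begin{itemize}
\item[\rm(a)] $(f,g)\in\partial\Phi(u)$.
\item[\rm(b)] There are $\xi\in L^1(\Om)$ and $\xi_\Ga\in L^1(\Ga)$, with
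$\xi\in\partial F_1(u)$ and $\xi_\Ga\in\partial\Gt(u)$ almost everywhere, such
that
\begin{equation}\label{wf}
\A(u,\eta)+\int_\Om\xi\eta+\int_\Ga\xi_\Ga\eta=(f,\eta)_\Om+(g,\eta)_\Ga
\qquad\text{for all }\eta\in\V\cap L^\infty(\Om).
\end{equation}
\end{itemize}
In this case $\xi$ and $\xi_\Ga$ are unique, $u\in\D$, $u|_\Ga\in H^1(\Ga)$, and
\begin{equation}\label{strong}
-\Delta u+\xi=f\ \text{ a.e. in }\Om,\qquad
-\kappa\Delta_\Ga u+\dn u+\xi_\Ga=g\ \text{ a.e. on }\Ga .
\end{equation}
Moreover, with a constant $C$ that depends only on $\Om$,
\begin{multline}\label{key}
\|\xi\|_{L^1(\Om)}+\|\sqrt\delta\,\xi\|_\Om+\|\xi_\Ga\|_\Ga+\|\dn u\|_\Ga
+\|\gG u\|_\Ga+\|\kappa\Delta_\Ga u\|_\Ga+\Big(\int_\Ga F_1(u)\Big)^{1/2}\\
\le C\big(\|f\|_\Om+\|g\|_\Ga+\|u\|_\Om\big).
\end{multline}
\end{theorem}

We first prove the estimate for Lipschitz nonlinearities. We then describe what
happens at the boundary when the regularization is removed.

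\subsection{An estimate that does not depend on the potentials}

\begin{lemma}\label{L:apr}
Let $\beta,\gamma:\R\to\R$ be Lipschitz and nondecreasing with
$\beta(0)=\gamma(0)=0$, and let $B(r)=\int_0^r\beta$. Suppose that $u\in\V$,
$f\in L^2(\Om)$ and $g\in L^2(\Ga)$ satisfy
\begin{equation}\label{lip}
\A(u,\eta)+(\beta(u),\eta)_\Om+(\gamma(u),\eta)_\Ga=(f,\eta)_\Om+(g,\eta)_\Ga
\qquad\text{for all }\eta\in\V .
\end{equation}
Then $u\in\D$ and $u|_\Ga\in H^1(\Ga)$. With $R=\|f\|_\Om+\|g\|_\Ga+\|u\|_\Om$
and $C$ depending only on $\Om$,
\[
\|\beta(u)\|_{L^1(\Om)}+\|\sqrt\delta\,\beta(u)\|_\Om+\|\gamma(u)\|_\Ga
+\|\dn u\|_\Ga+\|\gG u\|_\Ga+\Big(\int_\Ga B(u)\Big)^{1/2}\le CR .
\]
\end{lemma}

\begin{proof}
We have $\Delta u=\beta(u)-f\in L^2(\Om)$. If $\kappa=0$, then
$\dn u=g-\gamma(u)\in L^2(\Ga)$. If $\kappa>0$, then $u|_\Ga\in H^1(\Ga)$. By
Lemma \ref{L:rel} in the Appendix, in both cases $u\in\D$ and
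$u|_\Ga\in H^1(\Ga)$. Testing \eqref{lip} with $u$, and with $T_1(ku)$ for
$k\to\infty$, gives
\begin{equation}\label{basic}
\|u\|_{H^1(\Om)}^2+\int_\Om B(u)\le CR^2,\qquad \|\beta(u)\|_{L^1(\Om)}\le CR .
\end{equation}

\emph{Step 1: The boundary nonlinearity.} Let $w\in H_0^1(\Om)$ solve
$-\Delta w=|f|$. Then $w\ge0$, and Lemma \ref{L:rel} gives
$\|\dn w\|_\Ga\le C\|f\|_\Om$. The function $\eta=\gamma((u-w)^+)$ is
nonnegative. It belongs to $\V$, because its trace is $\gamma(u^+)$. Where
$\eta>0$ we have $u>0$, so $\beta(u)\eta\ge0$. Also $\gG u\cdot\gG\eta\ge0$, and
\[
(\nabla u,\nabla\eta)_\Om\ge(\nabla w,\nabla\eta)_\Om
=(|f|,\eta)_\Om+(\dn w,\eta)_\Ga .
\]
Thus \eqref{lip} yields $\|\gamma(u^+)\|_\Ga^2\le(g-\dn w,\gamma(u^+))_\Ga$. The
test function $\gamma(\min\{u+w,0\})$ treats the negative part in the same way.
Hence $\|\gamma(u)\|_\Ga\le CR$.

\emph{Step 2: The bulk nonlinearity.} Let
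$S(r)=\operatorname{sign}(r)\sqrt{2B(r)}$. This function is nondecreasing, and
$S'=|\beta|/|S|$ where $S\ne0$. Since $\beta^2\le2\operatorname{Lip}(\beta)B$, it
is Lipschitz, and $\beta=0$ where $S=0$. From
$|\nabla u|^2+S(u)^2\ge2|S(u)||\nabla u|$ we obtain
\begin{equation}\label{mm}
\nabla u\cdot\nabla S(u)+\beta(u)S(u)\ge2|\beta(u)||\nabla u|
\qquad\text{a.e. in }\Om .
\end{equation}
Put $Y=\int_\Om|\beta(u)||\nabla u|=\|\nabla B(u)\|_{L^1(\Om)}$. The trace
inequality in $W^{1,1}(\Om)$ and \eqref{basic} give
\[
\|S(u)\|_\Ga^2=2\int_\Ga B(u)\le C(Y+R^2).
\]
We test \eqref{lip} with $S(u)$. The boundary terms on the left are nonnegative,
so
\[
2Y\le\|f\|_\Om\|S(u)\|_\Om+\|g\|_\Ga\|S(u)\|_\Ga\le CR^2+CR\,(Y+R^2)^{1/2}.
\]
Therefore
\begin{equation}\label{Y}
Y+\int_\Ga B(u)+\int_\Om|\Delta u||\nabla u|\le CR^2 .
\end{equation}
Next we test with $\delta\beta(u)\in H_0^1(\Om)$. As $|\nabla\delta|\le1$, this
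gives $\|\sqrt\delta\beta(u)\|_\Om^2\le(f,\delta\beta(u))_\Om+Y$. Hence
$\|\sqrt\delta\beta(u)\|_\Om\le CR$.

\emph{Step 3: The derivatives on $\Ga$.} Put $h=g-\gamma(u)$, so that
$\|h\|_\Ga\le CR$. If $\kappa=0$, then $\dn u=h$, and Lemma \ref{L:rel} together
with \eqref{Y} gives $\|\gG u\|_\Ga\le CR$. This proves the lemma for
$\kappa=0$.

For $\kappa>0$, let $z\in H^1(\Om)$ be the weak solution of
\[
-\Delta z+\beta(z)+z=f+u\ \text{ in }\Om,\qquad \dn z=h\ \text{ on }\Ga .
\]
Testing with $z$ gives $\|z\|_\Om\le CR$. By the case $\kappa=0$, applied with
$\gamma=0$ and the data $(f+u-z,h)$, we have $z\in\V$ and $\|\gG z\|_\Ga\le CR$.
Testing the equations for $u$ and $z$ with $u-z$ and subtracting, we find
\[
\|u-z\|_{H^1(\Om)}^2+(\beta(u)-\beta(z),u-z)_\Om
+\kappa(\gG u,\gG(u-z))_\Ga=0 .
\]
So $\|\gG u\|_\Ga\le\|\gG z\|_\Ga\le CR$. Now Lemma \ref{L:rel} and \eqref{Y}
give $\|\dn u\|_\Ga\le CR$.
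\end{proof}

\subsection{Concentration at the boundary}

\begin{lemma}\label{L:lim}
Let $u_j\in\D$ satisfy $-\Delta u_j+\xi_j=f_j$, where either
$\xi_j\in\partial F_1(u_j)$ for all $j$, or $\xi_j=\beta_{\lambda_j}(u_j)$ with
$\lambda_j\to0$. Assume that $u_j\wto u$ in $H^1(\Om)$, $f_j\to f$ in
$L^2(\Om)$, $\dn u_j\wto q$ in $L^2(\Ga)$, and that $\sqrt\delta\,\xi_j$ is
bounded in $L^2(\Om)$. Then $u\in\D$, and $\xi_j$ converges weakly in
$L^2_{\rm loc}(\Om)$ to $\xi:=f+\Delta u\in\partial F_1(u)$. The defect
$\nu:=q-\dn u$ satisfies
\[
\nu\in N_K(u)\quad\text{and}\quad|\nu|\le|q|\qquad\text{a.e. on }\Ga .
\]
\end{lemma}

\begin{proof}
The convergence of $\xi_j$ follows from the equation and the local $L^2$ bound.
By (P7), $\xi\in\partial F_1(u)$. In particular, $u\in H^2_{\rm loc}(\Om)$, and
$u$ and its trace take values in $K$.

Fix $0<k<k'<b$. Let $\chi$ be continuous, equal to $0$ on $(-\infty,k]$, equal
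to $1$ on $[k',\infty)$ and affine in between. For
$0\le\eta\in C^\infty(\overline\Om)$, we test \eqref{green} for $u_j$ with
$\chi(u_j)\eta$ and drop a nonnegative term:
\begin{equation}\label{chi}
\int_\Om\xi_j\chi(u_j)\eta\le(f_j,\chi(u_j)\eta)_\Om
-(\chi(u_j)\nabla u_j,\nabla\eta)_\Om+(\dn u_j,\chi(u_j)\eta)_\Ga .
\end{equation}
By monotonicity,
\begin{equation}\label{rem}
0\le\xi_j^+-\xi_j\chi(u_j)\le\max\partial F_1(k')<\infty .
\end{equation}
With $\eta=1$ we see that $\xi_j^+$ is bounded in $L^1(\Om)$. By symmetry, so is
$\xi_j^-$. Along a subsequence, $\xi_j^\pm\,dx$ converge weakly-$*$ to
nonnegative measures $\sigma_\pm$ on $\overline\Om$. Inside $\Om$ we have
$\sigma_+-\sigma_-=\xi\,dx$, so $\xi\in L^1(\Om)$. Let $\nu_\pm$ be the
restriction of $\sigma_\pm$ to $\Ga$.

By \eqref{rem}, any weak-$*$ limit of the nonnegative measures
$\xi_j\chi(u_j)\,dx$ has the restriction $\nu_+$ to $\Ga$. Since
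$\chi(u_j)\to\chi(u)$ in $L^2(\Om)$ and in $L^2(\Ga)$, \eqref{chi} implies
\[
\int_\Ga\eta\,d\nu_+\le(f,\chi(u)\eta)_\Om-(\chi(u)\nabla u,\nabla\eta)_\Om
+(q,\chi(u)\eta)_\Ga .
\]
Now let $k\uparrow b$. Then $\chi(u)$ tends to the indicator function of
$\{u=b\}$, a set that is empty if $b=\infty$. As $\nabla u=0$ almost everywhere
on this set, we get
\[
\nu_+\le f\,1_{\{u=b\}}\,dx+q\,1_{\{u=b\}}\,dS
\]
as measures on $\overline\Om$. Restricting to $\Ga$, we conclude that $\nu_+$ has
a density with $0\le\nu_+\le q1_{\{u=b\}}$. Likewise
$0\le\nu_-\le-q1_{\{u=a\}}$. Passing to the limit in \eqref{green} for $u_j$ with
smooth $\eta$ shows that $u\in\D$ and $\dn u=q-\nu_++\nu_-$.
\end{proof}

\subsection{Proof of Theorem \ref{T:ell}}

Assume (b). Testing \eqref{wf} with $T_k(u)$ and letting $k\to\infty$ shows that
$\xi u$ and $\xi_\Ga u$ are integrable. Since $F_1(u)\le\xi u$ and
$\Gt(u)\le\xi_\Ga u$, we have $\Phi(u)<\infty$. Let $\Phi(v)<\infty$ and
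$w=v-u$. Write $T_k(w)=\theta_kw$, where $0<\theta_k\le1$ and $\theta_k\to1$
pointwise. Then $\xi T_k(w)\le\theta_k(F_1(v)-F_1(u))$, and similarly on $\Ga$.
Testing with $T_k(w)$ and using dominated convergence, we obtain
\begin{equation}\label{sub2}
\Phi(v)\ge\Phi(u)+(f,w)_\Om+(g,w)_\Ga+\tfrac12\A(w,w).
\end{equation}
This implies (a). The uniqueness of $\xi$ and $\xi_\Ga$ follows by testing
\eqref{wf} first with $C_c^\infty(\Om)$ and then with $C^\infty(\overline\Om)$.

Assume (a). Then $u$ is the only minimizer on $\V$ of
\[
v\mapsto\Phi(v)+\tfrac12\|v-u\|_\Om^2-(f,v)_\Om-(g,v)_\Ga .
\]
Let $u_\lambda$ be the minimizer when $\Phi$ is replaced by the functional
$\Phi_\lambda$ built from $F_{1,\lambda}$ and $G_{1,\lambda}$. As
$0\le\Phi_\lambda\le\Phi$, the family $(u_\lambda)$ is bounded in $\V$. If $v$ is
a weak limit point as $\lambda\to0$, then
$\Phi_{\lambda'}(v)\le\liminf\Phi_\lambda(u_\lambda)$ for each $\lambda'>0$. By
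monotone convergence, $\Phi(v)\le\liminf\Phi_\lambda(u_\lambda)$. Hence $v$
minimizes the original functional, and $u_\lambda\wto u$ in $\V$.

The function $u_\lambda$ solves \eqref{lip} with $\beta_\lambda$,
$\gamma_\lambda$ and the data $(f+u-u_\lambda,g)$, which converge to $(f,g)$. By
Lemma \ref{L:apr} and (P7), along a subsequence,
\[
u_\lambda\wto u\ \text{ in }H^1(\Ga),\qquad
\dn u_\lambda\wto q\ \text{ and }\
\gamma_\lambda(u_\lambda)\wto\zeta\in\partial G_1(u)\ \text{ in }L^2(\Ga).
\]
By \eqref{lip} and \eqref{green}, we have
$-\kappa\Delta_\Ga u_\lambda+\dn u_\lambda+\gamma_\lambda(u_\lambda)=g$.
Hence $-\kappa\Delta_\Ga u+q+\zeta=g$ in $H^1(\Ga)^*$, and so
$\kappa\Delta_\Ga u\in L^2(\Ga)$. Lemma \ref{L:lim} provides $\xi$ and $\nu$, and
we set $\xi_\Ga=\zeta+\nu\in\partial\Gt(u)$. This gives \eqref{strong}, and
therefore \eqref{wf}. Estimate \eqref{key} follows from Lemma \ref{L:apr}, lower
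semicontinuity and $|\nu|\le|q|$. For $\int_\Ga F_1(u)$ we use monotone
convergence as above. \qed

\subsection{The mean values of subgradients}

\begin{lemma}\label{L:mean}
Let $M>0$, let $J\subset\inter K$ be compact, and let $c\in I$. There is a
constant $C$ such that, whenever $(f,g)\in\partial\Phi(u)$,
$\Phi(u)+\|u\|_{H^1(\Om)}\le M$ and $\mO u\in J$,
\[
|\mO f|\le C\big(1+\|f-\mO f\|_\Om\big),\qquad
(c-\mG u)\,\mG g\le C\big(1+\|f\|_\Om+\|g-\mG g\|_\Ga\big).
\]
\end{lemma}

\begin{proof}
Pick $c_\pm\in\inter K$ with $c_-<\min J$ and $c_+>\max J$. Choose
$\omega\in C_c^\infty(\Om;[0,1])$ with $\|1-\omega\|_\Om$ so small that
$\pm\int_\Om\omega(c_\pm-u)\ge c_0>0$ for all $u$ as in the statement. The
functions $v_\pm=u+\omega(c_\pm-u)$ have the same trace as $u$, and
$\Phi(v_\pm)\le C$ by convexity of $F_1$. Inserting them in \eqref{sub} gives the
first estimate. Inserting $v=c$ gives the second.
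\end{proof}

\section{Existence of a weak solution}

\subsection{Weak solutions and the existence theorem}

\begin{definition}\label{D:ws}
Let $\phi_0$ be admissible. We call $(\phi,\mu,\mu_\Ga,\xi,\xi_\Ga)$ a
\emph{weak solution} of \eqref{CH} if the following holds.
\begin{itemize}
\item[\rm(i)] We have
\begin{gather*}
\phi\in L^\infty(0,T;\V)\cap H^1(0,T;H^1(\Om)^*),\qquad
\phi|_\Ga\in H^1(0,T;H^1(\Ga)^*),\\
\mu\in L^2(0,T;H^1(\Om)),\quad\mu_\Ga\in L^2(0,T;H^1(\Ga)),\quad
\xi\in L^1(\Om_T),\quad\xi_\Ga\in L^1(\Ga_T),
\end{gather*}
and $\phi(0)=\phi_0$ in $\Om$ and on $\Ga$.
\item[\rm(ii)] For almost every $t$ and all $\zeta\in H^1(\Om)$,
$\zeta_\Ga\in H^1(\Ga)$,
\begin{equation}\label{evol}
\langle\partial_t\phi,\zeta\rangle=-(\nabla\mu,\nabla\zeta)_\Om,\qquad
\langle\partial_t\phi|_\Ga,\zeta_\Ga\rangle=-(\gG\mu_\Ga,\gG\zeta_\Ga)_\Ga ,
\end{equation}
and \eqref{wf} holds with $u=\phi$, $f=\mu-F_2'(\phi)$ and
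$g=\mu_\Ga-G_2'(\phi)$.
\item[\rm(iii)] $\xi\in\partial F_1(\phi)$ a.e. in $\Om_T$ and
$\xi_\Ga\in\partial G_1(\phi)$ a.e. on $\Ga_T$.
\end{itemize}
If $\partial G_1$ is replaced by $\partial\Gt$ in {\rm(iii)}, we speak of a
\emph{relaxed solution}. We abbreviate
$D^2=\|\nabla\mu\|_\Om^2+\|\gG\mu_\Ga\|_\Ga^2$.
\end{definition}

\begin{remark}
For $C^1$ potentials this is \cite[Definition 4.1]{GK}, except that the energy
inequality is not required. Every weak solution is a relaxed solution, since
$\phi$ takes values in $K$. By \eqref{ehr}, $\phi$ is continuous in time with
values in $L^2(\Om)$ and in $L^2(\Ga)$. By \eqref{evol}, both mean values are
conserved.
\end{remark}

\begin{theorem}\label{T:ex}
Assume {\rm(P1)} and {\rm(P2)}, and let $\phi_0$ be admissible.
\begin{itemize}
\item[\rm(a)] There is a relaxed solution such that, for all $t\in[0,T]$,
\begin{gather}
E(\phi(t))+\frac12\int_0^tD^2\,ds\le E(\phi_0),\label{en}\\
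\Phi(\phi(t))+\|\phi(t)\|_{H^1(\Om)}+\int_0^TD^2\,ds\le C.\label{bd}
\end{gather}
The constant depends only on $\Om$, $T$, $F_2$, $G_2$ and an upper bound for
$\Phi(\phi_0)+\|\phi_0\|_{H^1(\Om)}$.
\item[\rm(b)] Every relaxed solution satisfies
\begin{gather*}
\phi|_\Ga\in L^2(0,T;H^1(\Ga)),\qquad
\xi_\Ga,\ \dn\phi,\ \kappa\Delta_\Ga\phi\in L^2(\Ga_T),\qquad
F_1(\phi)\in L^1(\Ga_T),\\
\xi\in L^2(0,T;L^1(\Om)),\qquad\sqrt\delta\,\xi\in L^2(\Om_T),\qquad
\phi\in C^{0,1/4}([0,T];L^2(\Om)),
\end{gather*}
and $\phi|_\Ga\in C^{0,1/4}([0,T];L^2(\Ga))$ if $\kappa>0$. Almost everywhere,
\[
\mu=-\Delta\phi+\xi+F_2'(\phi),\qquad
\mu_\Ga=-\kappa\Delta_\Ga\phi+\dn\phi+\xi_\Ga+G_2'(\phi).
\]
\item[\rm(c)] If \eqref{C} holds, every relaxed solution is a weak solution. In
particular, a weak solution exists.
\end{itemize}
\end{theorem}

\subsection{Implicit time discretization}

Let $\phi_0\in\V_m$ be admissible. Since $F_2$ and $G_2$ grow at most
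quadratically, \eqref{ehr} gives
\begin{equation}\label{low}
E(v)\ge\tfrac12\Phi(v)-C_0\big(1+\|v-\phi_0\|_*^2\big)
\qquad\text{for all }v\in\V_m .
\end{equation}
Let $\tau=T/N$, where $N$ is so large that $8C_0\tau\le1$. We set
$\phi^0=\phi_0$ and let $\phi^{n+1}$ minimize
\[
J_n(v)=\frac1{2\tau}\|v-\phi^n\|_*^2+E(v)\qquad\text{on }\V_m .
\]
A minimizer exists. Indeed, $J_n$ is coercive by \eqref{low} and Poincar\'e's
inequality, $\Phi$ is weakly lower semicontinuous, and the remaining terms are
weakly continuous.

\begin{lemma}\label{L:EL}
There are $\mu^{n+1}\in H^1(\Om)$ and $\mu_\Ga^{n+1}\in H^1(\Ga)$ that satisfy
\eqref{evol} with $\partial_t\phi$ replaced by $(\phi^{n+1}-\phi^n)/\tau$, and
\[
\big(\mu^{n+1}-F_2'(\phi^{n+1}),\ \mu_\Ga^{n+1}-G_2'(\phi^{n+1})\big)
\in\partial\Phi(\phi^{n+1}).
\]
\end{lemma}

\begin{proof}
Put $u=\phi^{n+1}$, $\mathring\mu=(-\Delta)^{-1}(\phi^n-u)/\tau$ and
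$\mathring\mu_\Ga=(-\Delta_\Ga)^{-1}(\phi^n-u)/\tau$. Define
\[
\ell(v)=(\mathring\mu-F_2'(u),v)_\Om+(\mathring\mu_\Ga-G_2'(u),v)_\Ga .
\]
For $v\in\V_m$, we compare $J_n(u)$ with $J_n(u+s(v-u))$, use the convexity of
$\Phi$, and let $s\downarrow0$. This shows that $u$ minimizes $\Phi-\ell$ on
$\V_m$.

The function $h(m')=\inf_{\V_{m'}}(\Phi-\ell)$ is convex on $\R^2$ and finite at
$m$. Moreover, $h<+\infty$ on the open set $\inter K\times I$. To see this, take
$v=\omega c+(1-\omega)m_2'$, where $\omega\in C_c^\infty(\Om;[0,1])$ has mean
close to $1$ and $c\in\inter K$ is chosen so that $\mO v=m_1'$. Hence $h$ has a
subgradient $(|\Om|c_1,|\Ga|c_2)$ at $m$. For all $v\in\V$ this means
\[
\Phi(v)-\ell(v)\ge\Phi(u)-\ell(u)+c_1\int_\Om(v-u)+c_2\int_\Ga(v-u).
\]
We take $\mu^{n+1}=\mathring\mu+c_1$ and $\mu_\Ga^{n+1}=\mathring\mu_\Ga+c_2$.
\end{proof}

Let $\phi_N,\mu_N,\mu_{\Ga,N}$ take the values $\phi^n,\mu^n,\mu_\Ga^n$ on
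$((n-1)\tau,n\tau]$, and let $D_N$ be the corresponding quantity $D$. The
piecewise linear interpolant of $(\phi^n)$ is denoted by $\bar\phi_N$.

\subsection{Uniform bounds}

\begin{lemma}\label{L:bd}
For large $N$, the functions $\phi_N,\mu_N,\mu_{\Ga,N}$ satisfy \eqref{en} and
\eqref{bd}, with a constant as in Theorem \ref{T:ex}. Moreover, $\mu_N$ and
$\mu_{\Ga,N}$ are bounded in $L^2(0,T;H^1(\Om))$ and $L^2(0,T;H^1(\Ga))$.
\end{lemma}

\begin{proof}
Put
\[
S_n=\sum_{j=1}^n\frac1{2\tau}\|\phi^j-\phi^{j-1}\|_*^2
=\frac12\int_0^{n\tau}D_N^2\,ds,\qquad y_n=\|\phi^n-\phi_0\|_*^2 .
\]
Summing the inequalities $J_{j-1}(\phi^j)\le J_{j-1}(\phi^{j-1})$ gives
$E(\phi^n)+S_n\le E(\phi_0)$, which implies \eqref{en}. We have $y_j\le2TS_j$ and
$y_j-y_{j-1}\le2\|\phi^j-\phi^{j-1}\|_*\sqrt{y_j}$. By Young's inequality,
$C_0y_n\le\frac12S_n+C\tau\sum_{j\le n}S_j$. With \eqref{low} we arrive at
\[
\Phi(\phi^n)+S_n\le C+C\tau\sum_{j\le n}S_j .
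\]
The discrete Gronwall lemma and Poincar\'e's inequality yield \eqref{bd} for
small $\tau$. Finally, we apply Lemma \ref{L:mean} with two values $c\in I$, one
on each side of $m_2$. It gives $|\mO{\mu_N}|+|\mG{\mu_{\Ga,N}}|\le C(1+D_N)$,
and the last assertion follows.
\end{proof}

\subsection{Convergence of the approximate solution}

By Lemmas \ref{L:EL} and \ref{L:bd}, $\bar\phi_N$ is bounded in
$L^\infty(0,T;\V)\cap H^1(0,T;H^1(\Om)^*)$, its trace is bounded in
$H^1(0,T;H^1(\Ga)^*)$, and
$\|\phi_N(t)-\bar\phi_N(t)\|_{H^1(\Om)^*}\le C\sqrt\tau$. By the
Arzel\`a--Ascoli theorem and \eqref{ehr}, along a subsequence,
\begin{gather*}
\phi_N(t),\ \bar\phi_N(t)\to\phi(t)\quad\text{in }L^2(\Om)\times L^2(\Ga),
\text{ uniformly in }t,\\
\mu_N\wto\mu\quad\text{in }L^2(0,T;H^1(\Om)),\qquad
\mu_{\Ga,N}\wto\mu_\Ga\quad\text{in }L^2(0,T;H^1(\Ga)).
\end{gather*}
Also $\phi_N(t)\wto\phi(t)$ in $\V$ for each $t$. The limits have the regularity
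and the initial values required in Definition \ref{D:ws}, and they satisfy
\eqref{evol}. By lower semicontinuity they satisfy \eqref{en} and \eqref{bd}.

Put $f=\mu-F_2'(\phi)$ and $g=\mu_\Ga-G_2'(\phi)$. By (P2), $F_2'(\phi_N)$ and
$G_2'(\phi_N)$ converge strongly in $L^2(\Om_T)$ and $L^2(\Ga_T)$. We integrate
the subgradient inequality of Lemma \ref{L:EL} over an interval $(t_1,t_2)$ and
use Fatou's lemma. For all $v\in\V$,
\[
(t_2-t_1)\Phi(v)\ge\int_{t_1}^{t_2}\Phi(\phi)+(f,v-\phi)_\Om+(g,v-\phi)_\Ga\,dt .
\]
At every common Lebesgue point of $f$, $g$ and
$\Phi(\phi)-(f,\phi)_\Om-(g,\phi)_\Ga$, it follows that
\begin{equation}\label{incl}
(f(t),g(t))\in\partial\Phi(\phi(t)).
\end{equation}

\subsection{Proof of the existence theorem}

(a) By \eqref{incl}, Theorem \ref{T:ell} provides $\xi(t)$ and $\xi_\Ga(t)$ for
almost every $t$. By \eqref{wf}, their integrals against functions in
$C_c^\infty(\Om)$ and $C^\infty(\overline\Om)$, respectively, are measurable in
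$t$. By Pettis' theorem, $\xi$ and $\xi_\Ga$ are measurable with values in
$L^2(\Om;\delta\,dx)$ and $L^2(\Ga)$. They are integrable by \eqref{key}. Thus we
have a relaxed solution.

(b) For any relaxed solution, Theorem \ref{T:ell} applies at almost every time.
The functions $\dn\phi$ and $\gG\phi$ are measurable in $t$ by the same argument.
We square \eqref{key} and integrate in time. H\"older continuity follows from
Definition \ref{D:ws}(i) and
$\|v\|_\Om^2\le\|v\|_{H^1(\Om)}\|v\|_{H^1(\Om)^*}$, and likewise on $\Ga$ if
$\kappa>0$.

(c) By (b), $\phi\in\dom F_1$ almost everywhere on $\Ga_T$. So it suffices to
show that $\partial\Gt(r)=\partial G_1(r)$ for $r\in\dom F_1$. This is clear for
$r\in\inter K$. If $r=b\in\dom F_1$, then \eqref{C} says that
$b\notin\inter\dom G_1$. As $G_1(0)<\infty$, this forces $G_1=\infty$ on
$(b,\infty)$, so $\Gt=G_1$ near $b$. The case $r=a$ is symmetric. \qed

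\section{Uniqueness of the weak solution}

\begin{theorem}\label{T:un}
Assume {\rm(P1)}, {\rm(P2)} and \eqref{L}. For $i=1,2$, let $\phi_i$ be the phase
field of a relaxed solution with parameter $\kappa_i$, where
$\kappa_1\ge\kappa_2\ge0$. Suppose that the initial data have the same mean
values. Then $\psi=\phi_1-\phi_2$ satisfies
\[
\sup_{[0,T]}\|\psi\|_*^2+\int_0^T\|\nabla\psi\|_\Om^2\,dt
\le C\|\psi(0)\|_*^2+C(\kappa_1-\kappa_2)\|\gG\phi_2\|_{L^2(\Ga_T)}^2 ,
\]
where $C$ depends only on $\Om$, $T$ and the constants in \eqref{L}. In
particular, $\phi$, $\nabla\mu$ and $\gG\mu_\Ga$ are determined by $\phi_0$. If
$\partial F_1$ and $\partial G_1$ are single-valued, there is at most one weak
solution.
\end{theorem}

\begin{proof}
By Theorem \ref{T:ex}(b), $\psi|_\Ga\in H^1(\Ga)$ for almost every $t$. So
$T_k(\psi)$ is a test function in \eqref{wf} for both solutions. We subtract the
two identities, drop the monotone terms and let $k\to\infty$. Pointwise on
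$\Ga$,
\[
(\kappa_1\gG\phi_1-\kappa_2\gG\phi_2)\cdot\gG\psi
=\kappa_1|\gG\psi|^2+(\kappa_1-\kappa_2)\gG\phi_2\cdot\gG\psi
\ge-\frac{\kappa_1-\kappa_2}4|\gG\phi_2|^2 .
\]
By \eqref{evol},
$\frac12\frac d{dt}\|\psi\|_*^2
=-(\mu_1-\mu_2,\psi)_\Om-(\mu_{\Ga,1}-\mu_{\Ga,2},\psi)_\Ga$. Therefore
\[
\frac12\frac d{dt}\|\psi\|_*^2+\|\nabla\psi\|_\Om^2
\le C\big(\|\psi\|_\Om^2+\|\psi\|_\Ga^2\big)
+\frac{\kappa_1-\kappa_2}4\|\gG\phi_2\|_\Ga^2 .
\]
The estimate follows from \eqref{ehr} and Gronwall's lemma. Once $\phi$ is known,
\eqref{evol} determines $\nabla\mu$ and $\gG\mu_\Ga$. In the single-valued case,
$\phi$ determines $\xi$ and $\xi_\Ga$, and then $\mu$ and $\mu_\Ga$.
\end{proof}

\begin{remark}
Take $\kappa_2=0$ and a common datum with trace in $H^1(\Ga)$. Since
$\gG\phi_2\in L^2(\Ga_T)$ by Theorem \ref{T:ex}(b), the phase fields converge in
$L^2(0,T;H^1(\Om))$ with rate $\kappa^{1/2}$ as $\kappa\to0$. No relation between
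$F$ and $G$ is needed.
\end{remark}

\section{Nonexistence of weak solutions}

\begin{theorem}\label{T:non}
Assume {\rm(P1)}, {\rm(P2)} and \eqref{L}, and suppose that \eqref{C} fails. Then
there is a datum $\phi_0\in C^\infty(\overline\Om)$, constant near $\Ga$ and with
values in a compact subset of $I$, for which \eqref{CH} has no weak solution on
$[0,T]$.
\end{theorem}

Replacing $\phi$ by $-\phi$ if necessary, we assume in this section that
\[
b<\infty,\qquad F_1(b)<\infty,\qquad b\in\inter\dom G_1 .
\]
Then $[0,b)\subset I$, and $\partial G_1(b)\subset[0,\Lambda]$ with
$\Lambda:=\max\partial G_1(b)<\infty$. We fix $e\in C^\infty(\overline\Om)$ with
$\mG e=0$ and $\|e\|_\Ga=1$.

The idea is as follows. If the mean of $\phi$ over $\Ga$ is close to $b$, the
trace can hardly move, so $\mu_\Ga$ is almost constant along $\Ga$ on time
average. Without a reaction term, this limits the oscillation of $\dn\phi$. We
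start near a state whose normal derivative oscillates more than that.

\subsection{A state with a strongly varying normal derivative}

The first lemma is a variant of the $L^1$ comparison principle of Brezis and
Strauss \cite{BS}.

\begin{lemma}\label{L:cmp}
For $i=1,2$, let $u_i\in\D$, $f_i\in L^2(\Om)$ and
$\xi_i:=f_i+\Delta u_i\in\partial F_1(u_i)$. If $u_1\le u_2$ on $\Ga$, then
\[
\int_\Ga\dn u_1\le\int_\Ga\dn u_2+\|f_1-f_2\|_{L^1(\Om)} .
\]
\end{lemma}

\begin{proof}
Put $w=u_1-u_2$. Testing \eqref{green} with $T_1(kw^+)\in H_0^1(\Om)$ and letting
$k\to\infty$ gives $\int_{\{w>0\}}\Delta w\le0$. Since
$w\in H^2_{\rm loc}(\Om)$, we have $\Delta w=0$ almost everywhere on $\{w=0\}$.
On $\{w<0\}$ we have $\xi_1\le\xi_2$, hence $\Delta w\le|f_1-f_2|$. It remains to
note that $\int_\Ga\dn w=\int_\Om\Delta w$.
\end{proof}

\begin{lemma}\label{L:state}
For every $M_0>0$ there are $u_*\in\D$ and $f_*\in H^1(\Om)$ such that
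\[
0\le u_*\le b,\qquad u_*|_\Ga=b,\qquad f_*+\Delta u_*\in\partial F_1(u_*),\qquad
(\dn u_*,e)_\Ga>M_0 .
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $0\le\rho\in C_c^\infty(\Om)$, and let $v_\lambda$ minimize
\[
\int_\Om\frac12|\nabla v|^2+F_{1,\lambda}(v)+\frac12\rho v^2
\qquad\text{on }b+H_0^1(\Om).
\]
Truncation shows that $0\le v_\lambda\le b$. Comparison with the constant $b$
gives
\begin{equation}\label{grad}
\|\nabla v_\lambda\|_\Om^2\le2F_1(b)|\Om|+b^2\int_\Om\rho .
\end{equation}
We have $-\Delta v_\lambda+\beta_\lambda(v_\lambda)=-\rho v_\lambda$, and
$v_\lambda\in\D$ by Lemma \ref{L:rel}. Put
$Y=\int_\Om|\beta_\lambda(v_\lambda)||\nabla v_\lambda|$. Testing with
$\sqrt{2F_{1,\lambda}(v_\lambda)}$ and using \eqref{mm}, we get
$2Y\le\sqrt{2F_1(b)}\,\|\dn v_\lambda\|_{L^1(\Ga)}$. As the trace is constant,
Lemma \ref{L:rel} gives $\|\dn v_\lambda\|_\Ga^2\le C_\rho(1+Y)$. So
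$\dn v_\lambda$ is bounded in $L^2(\Ga)$.

Lemma \ref{L:apr}, with $\kappa=0$, $\gamma=0$ and $g=\dn v_\lambda$, now bounds
$\sqrt\delta\beta_\lambda(v_\lambda)$ in $L^2(\Om)$. By Lemma \ref{L:lim}, a weak
limit point $u_\rho$ of $(v_\lambda)$ belongs to $\D$ and satisfies
\[
0\le u_\rho\le b,\qquad u_\rho|_\Ga=b,\qquad
0\le\xi_\rho:=\Delta u_\rho-\rho u_\rho\in\partial F_1(u_\rho),
\]
as well as \eqref{grad}. Let $\bar u$ be the function obtained for $\rho=0$.
Lemma \ref{L:cmp} gives
\[
\|\xi_\rho\|_{L^1(\Om)}=\int_\Ga\dn u_\rho-\int_\Om\rho u_\rho
\le\int_\Ga\dn\bar u ,
\]
a bound that does not depend on $\rho$.

\emph{Step 2.} For $M\ge1$ put $g_M=M(e+\|e\|_{L^\infty(\Ga)})\ge0$ on $\Ga$. The
functional $v\mapsto(g_M,v)_\Ga$ lies in the closure in $H^1(\Om)^*$ of the
convex cone of nonnegative functions in $C_c^\infty(\Om)$. Otherwise the
Hahn--Banach theorem would give $v\in H^1(\Om)$ with $v\ge0$ and
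$(g_M,v)_\Ga<0$, which is impossible. Let $\rho_j$ be a sequence in the cone that
converges to this functional, and write $u_j=u_{\rho_j}$.

By \eqref{grad}, $\limsup\|\nabla u_j\|_\Om\le C\sqrt M$. The functions $u_je$
are bounded in $H^1(\Om)$ and have the trace $be$. Therefore
$\int_\Om\rho_ju_je\to b(g_M,e)_\Ga=bM$. By \eqref{green},
\[
\liminf_{j\to\infty}\,(\dn u_j,e)_\Ga
=\liminf_{j\to\infty}\int_\Om\nabla u_j\cdot\nabla e+\xi_{\rho_j}e+\rho_ju_je
\ \ge\ bM-C\sqrt M ,
\]
with $C$ independent of $M$. We take $u_*=u_j$ and $f_*=-\rho_ju_j$ for large $M$
and $j$.
\end{proof}

\subsection{Proof of Theorem \ref{T:non}}

We take $u_*$ and $f_*$ from Lemma \ref{L:state} with
$M_0=2+\Lambda\|e\|_{L^1(\Ga)}$. As $u_*$ is not constant,
$\mO{u_*}\in(0,b)$. We approximate $b-u_*\in H_0^1(\Om)$ by functions in
$C_c^\infty(\Om;[0,b])$, subtract them from $b$, and multiply by factors slightly
below $1$. This gives $\eps_j\downarrow0$ and
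$\phi_0^j\in C^\infty(\overline\Om)$ with
\[
0\le\phi_0^j\le b-\eps_j,\qquad\phi_0^j=b-\eps_j\text{ near }\Ga,\qquad
\phi_0^j\to u_*\text{ in }H^1(\Om).
\]
These data are admissible. Since $F$ and $G$ are continuous on $[0,b]$, we have
$E(\phi_0^j)\to E(u_*)$.

Suppose that every $\phi_0^j$ has a weak solution
$(\phi^j,\mu^j,\mu_\Ga^j,\xi^j,\xi_\Ga^j)$. By Theorems \ref{T:ex} and
\ref{T:un}, it satisfies \eqref{en} and \eqref{bd}, uniformly in $j$. Since
$\phi^j\le b$, conservation of mass gives
$\|\phi^j(t)-b\|_{L^1(\Ga)}=\eps_j|\Ga|$. By \eqref{bd} the traces lie in a
compact subset of $L^2(\Ga)$. Hence
\begin{equation}\label{trace}
\sup_{t\in[0,T]}\|\phi^j(t)-b\|_\Ga\to0\qquad\text{as }j\to\infty .
\end{equation}

\emph{Step 1: The dissipation is bounded on average.} Fix $t\in(0,T]$. Put
$w=\phi^j(t)-u_*$ and $X_j=\int_0^tD_j^2\,ds$, and let $o(1)$ denote terms that
vanish as $j\to\infty$. By \eqref{evol},
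\begin{equation}\label{dist}
\|w\|_{H^1(\Om)^*}\le\sqrt{tX_j}+o(1).
\end{equation}
We apply \eqref{sub2} to $u_*$, with $\kappa=0$, $G_1=0$ and the pair
$(f_*,\dn u_*)$. This gives
\[
\int_\Om\frac12|\nabla\phi^j(t)|^2+F_1(\phi^j(t))
\ge\int_\Om\frac12|\nabla u_*|^2+F_1(u_*)
+(f_*,w)_\Om+(\dn u_*,w)_\Ga+\frac12\|\nabla w\|_\Om^2 .
\]
By \eqref{trace}, $(\dn u_*,w)_\Ga=o(1)$. By \eqref{trace} and
$G_1(r)\ge G_1(b)+\Lambda(r-b)$, the surface energy of $\phi^j(t)$ is at least
$|\Ga|G(b)-o(1)$. Using \eqref{L}, we obtain
\begin{align*}
E(\phi^j(t))-E(u_*)
&\ge(f_*+F_2'(u_*),w)_\Om+\tfrac12\|\nabla w\|_\Om^2-C\|w\|_\Om^2-o(1)\\
&\ge-C\|w\|_{H^1(\Om)^*}-o(1).
\end{align*}
In the last step we used $f_*+F_2'(u_*)\in H^1(\Om)$, \eqref{ehr} and the
boundedness of $w$. Together with \eqref{en} and \eqref{dist}, this yields
$X_j\le C\sqrt{tX_j}+o(1)$. So there is $C_1>0$, independent of $t$, such that
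$\limsup_jX_j\le C_1t$.

\emph{Step 2: Choice of times.} By \eqref{evol} and \eqref{trace},
\[
\int_0^t(\mu_\Ga^j,e)_\Ga\,ds
=-\big(\phi^j(t)-\phi_0^j,(-\Delta_\Ga)^{-1}e\big)_\Ga\to0 .
\]
For each $t$, the average of $(\mu_\Ga^j,e)_\Ga+D_j^2/C_1$ over $(0,t)$ therefore
has upper limit at most $1$ as $j\to\infty$. We can thus choose $j_k\to\infty$
and times $s_k\to0$, outside the exceptional null sets in Definition
\ref{D:ws}, such that
\begin{equation}\label{good}
(\mu_\Ga^{j_k}(s_k),e)_\Ga+D_{j_k}(s_k)^2/C_1\le2 .
\end{equation}
Since $\mG e=0$, we have $|(\mu_\Ga^j,e)_\Ga|\le CD_j$. Hence $D_{j_k}(s_k)$ is
bounded.

\emph{Step 3: Passage to the limit.} Put $u_k=\phi^{j_k}(s_k)$,
$\zeta_k=\xi_\Ga^{j_k}(s_k)\in\partial G_1(u_k)$, and
\[
f_k=\mu^{j_k}(s_k)-F_2'(u_k),\qquad g_k=\mu_\Ga^{j_k}(s_k)-G_2'(u_k).
\]
Then $(f_k,g_k)\in\partial\Phi(u_k)$, and $u_k\wto u_*$ in $\V$ by \eqref{bd} and
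\eqref{evol}. Lemma \ref{L:mean} shows that $f_k$ is bounded in $H^1(\Om)$. With
$c=0$, it also shows that $\mG{g_k}$ is bounded below. Since $u_k\le b$, we have
$\zeta_k\le\Lambda$. This is where the absence of a reaction term enters. By
\eqref{strong} and Lemma \ref{L:cmp},
\[
\int_\Ga g_k=\int_\Ga\dn u_k+\int_\Ga\zeta_k
\le\int_\Ga\dn u_*+\|f_k-f_*\|_{L^1(\Om)}+\Lambda|\Ga|\le C .
\]
So $g_k$ is bounded in $L^2(\Ga)$. By \eqref{key} and (P7), along a subsequence,
\[
f_k\to f\ \text{ in }L^2(\Om),\qquad
\dn u_k\wto q\ \text{ and }\ \zeta_k\wto\zeta\in\partial G_1(b)
\ \text{ in }L^2(\Ga).
\]
Lemma \ref{L:lim} gives $f+\Delta u_*\in\partial F_1(u_*)$ and $q\ge\dn u_*$.
Lemma \ref{L:cmp}, now applied to $(u_k,f_k)$ and $(u_*,f)$, gives
$\int_\Ga q\le\int_\Ga\dn u_*$. Thus $q=\dn u_*$. Since $u_*$ is constant on
$\Ga$ and $\mG e=0$,
\begin{align*}
(\mu_\Ga^{j_k}(s_k),e)_\Ga
&=\kappa(\gG u_k,\gG e)_\Ga+(\dn u_k+\zeta_k+G_2'(u_k),e)_\Ga\\
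&\longrightarrow(\dn u_*+\zeta,e)_\Ga>M_0-\Lambda\|e\|_{L^1(\Ga)}=2 .
\end{align*}
This contradicts \eqref{good}. \qed

\section{Integrability of the bulk nonlinearity}

Under \eqref{dom}, the solutions of \cite{CFW,CFS} satisfy $\xi\in L^2(\Om_T)$.
We recover this, and extend it to logarithmic and obstacle bulk potentials with
an arbitrary surface potential. For general pairs, however, the exponent $1$ in
Definition \ref{D:ws} is optimal.

\begin{proposition}\label{P:int}
Assume {\rm(P1)} and {\rm(P2)}. Every relaxed solution satisfies
$\xi\in L^2(\Om_T)$ in each of the following cases:
\begin{itemize}
\item[\rm(a)] \eqref{dom} holds with $\Gt$ in place of $G_1$. This includes
\eqref{dom} itself, and the obstacle potential $F_1$ with any $G$.
\item[\rm(b)] $F_1$ is the logarithmic entropy and $G$ is arbitrary.
\end{itemize}
On the other hand, for each $q\in(1,2]$ there are potentials satisfying
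\eqref{C} and \eqref{L} and a smooth admissible datum on the unit ball, with
$\kappa=1$, for which no weak solution has $\xi\in L^q(\Om_T)$.
\end{proposition}

\begin{proof}
For (a) and (b) we work at a fixed time, in the notation of Theorem \ref{T:ell}.
By \eqref{key}, it suffices to show $\|\xi\|_\Om\le CR$, where
$R=1+\|f\|_\Om+\|\dn u\|_\Ga+\|\xi_\Ga\|_\Ga$.

(a) Let $\eta=T_k(\beta_\lambda(u))$. Then $\xi\eta\ge\eta^2$ in $\Om$ and
$|\eta|\le C(1+|\xi_\Ga|)$ on $\Ga$. By \eqref{green},
$\|\eta\|_\Om^2\le(f,\eta)_\Om+CR^2$. Letting $k\to\infty$ and $\lambda\to0$
gives $\|(\partial F_1)^\circ(u)\|_\Om\le CR$. Now
$\xi=(\partial F_1)^\circ(u)$ outside countably many level sets of $u$. On these
sets $\Delta u=0$ almost everywhere, so $\xi=f$ there.

(b) We undo the normalization in (P2), so that
$\xi=\theta\operatorname{artanh}u$. For $n\ge1$ let $r_n=1-2^{-n}$. Testing
\eqref{green} with $(u-r_n)^+\le2^{-n}$ gives
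$\int_{\{u>r_n\}}|\nabla u|^2\le C2^{-n}R$. Let $\chi_n$ be the function $\chi$
from the proof of Lemma \ref{L:lim} with $k=r_n$ and $k'=r_{n+1}$, and let
$\omega_n=\min\{1,2^{n/2}\delta\}$. We test with
$\chi_n(u)\omega_n\in H_0^1(\Om)$. Since $|\{\delta<s\}|\le Cs$,
\[
\int_\Om(\xi-f)\chi_n(u)\omega_n
\le\int_{\{u>r_n\}}|\nabla u||\nabla\omega_n|\le C2^{-n/4}R .
\]
The sum $\eta_N=\sum_{n\le N}\chi_n(u)\omega_n$ satisfies $0\le\eta_N\le C\xi^+$.
Hence $\|\eta_N\|_\Om^2\le C(f,\eta_N)_\Om+CR$, and $\|\eta_\infty\|_\Om\le CR$.
The $n$-th term of the sum equals $1$ if $r_{n+1}\le u$ and
$2^{n/2}\delta\ge1$. Counting these terms gives
$\xi^+\le C(1+\eta_\infty+|\ln\delta|)$. As $\ln\delta\in L^2(\Om)$, this bounds
$\xi^+$. The bound for $\xi^-$ is symmetric.

For the last assertion, let $F(r)=1-(1-r^2)^{1-1/q}$ on $[-1,1]$ and $F=\infty$
elsewhere, and first take $G=0$. Theorem \ref{T:non} provides a smooth datum
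whose relaxed solution is not a weak solution. Therefore $|\phi|=1$ on a subset
of $\Ga_T$ of positive measure. By Theorem \ref{T:un}, this $\phi$ is the phase
field of every weak solution for the pair $(F,\Gt)$, which satisfies \eqref{C}.

Suppose that $\xi\in L^q(\Om_T)$. For almost every $t$, we then have
$\Delta\phi\in L^q(\Om)$ and $\phi|_\Ga\in H^2(\Ga)$, and so
$\phi\in W^{2,q}(\Om)$. Hence $\phi$ is Lipschitz near $\Ga$ along almost every
radius. On such a radius ending in $\{|\phi|=1\}$, we have
$|\xi|^q=|F'(\phi)|^q\ge c/\delta$ near the endpoint, for some $c>0$. This
contradicts Fubini's theorem.
\end{proof}

\appendix
\section{Appendix}

The following form of the Rellich--Ne\v cas estimates is used in Sections 3
and 6.

\begin{lemma}\label{L:rel}
Let $v\in H^1(\Om)$ with $\Delta v\in L^2(\Om)$. Then $v|_\Ga\in H^1(\Ga)$ if and
only if $\dn v\in L^2(\Ga)$. In this case, with
$Q=\|\nabla v\|_\Om^2+\int_\Om|\Delta v||\nabla v|$ and $C$ depending only on
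$\Om$,
\[
\|\gG v\|_\Ga^2\le C\big(\|\dn v\|_\Ga^2+Q\big),\qquad
\|\dn v\|_\Ga^2\le C\big(\|\gG v\|_\Ga^2+Q\big).
\]
\end{lemma}

\begin{proof}
The equivalence is Ne\v cas' theorem \cite[Theorem 4.24]{McL}. The space
$C^\infty(\overline\Om)$ is dense in the space of such functions for the norm
$\|v\|_{H^1(\Om)}+\|\Delta v\|_\Om+\|v\|_{H^1(\Ga)}+\|\dn v\|_\Ga$, see
\cite{CD} and \cite[Appendix A]{MS}. So we may assume that $v$ is smooth. There
is a smooth vector field $X$ with $X\cdot\mathbf n\ge c>0$ almost everywhere on
$\Ga$ \cite[Lemma 1.5.1.9]{Gr}. The divergence theorem for
$\frac12|\nabla v|^2X-(X\cdot\nabla v)\nabla v$ gives
\[
\int_\Ga\frac{X\cdot\mathbf n}2\big(|\gG v|^2-|\dn v|^2\big)
-(X\cdot\gG v)\,\dn v
=\int_\Om\frac{\operatorname{div}X}2|\nabla v|^2
-\nabla v\cdot(\nabla X)\nabla v-(X\cdot\nabla v)\Delta v .
\]
The right-hand side is at most $CQ$ in modulus. Both estimates follow from
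Young's inequality.
\end{proof}

{\footnotesize
\begin{thebibliography}{99}
\bibitem{AIMT1} F. Andreu, N. Igbida, J.\,M. Maz\'on and J. Toledo, $L^1$
existence and uniqueness results for quasi-linear elliptic equations with
nonlinear boundary conditions, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 24
(2007), 61--89.
\bibitem{AIMT2} F. Andreu, N. Igbida, J.\,M. Maz\'on and J. Toledo, Obstacle
problems for degenerate elliptic equations with nonhomogeneous nonlinear boundary
conditions, Math. Models Methods Appl. Sci. 18 (2008), 1869--1893.
\bibitem{B} H. Brezis, Op\'erateurs maximaux monotones et semi-groupes de
contractions dans les espaces de Hilbert, North-Holland, 1973.
\bibitem{BS} H. Brezis and W.\,A. Strauss, Semi-linear second-order elliptic
equations in $L^1$, J. Math. Soc. Japan 25 (1973), 565--590.
\bibitem{CC} L. Calatroni and P. Colli, Global solution to the Allen--Cahn
equation with singular potentials and dynamic boundary conditions, Nonlinear
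Anal. 79 (2013), 12--27.
\bibitem{CGM} L. Cherfils, S. Gatti and A. Miranville, A variational approach to
a Cahn--Hilliard model in a domain with nonpermeable walls, J. Math. Sci. 189
(2013), 604--636.
\bibitem{CFL} P. Colli, T. Fukao and K.\,F. Lam, Permeability parameter
asymptotics in a Cahn--Hilliard system with third type transmission conditions,
arXiv:2608.23097 (2026).
\bibitem{CFS} P. Colli, T. Fukao and L. Scarpa, A Cahn--Hilliard system with
forward-backward dynamic boundary condition and non-smooth potentials, J. Evol.
Equ. 22 (2022); arXiv:2208.00664.
\bibitem{CFW} P. Colli, T. Fukao and H. Wu, On a transmission problem for
equation and dynamic boundary condition of Cahn--Hilliard type with nonsmooth
potentials, Math. Nachr. 293 (2020), 2051--2081.
\bibitem{CD} M. Costabel and M. Dauge, Un r\'esultat de densit\'e pour les
\'equations de Maxwell r\'egularis\'ees dans un domaine lipschitzien, C. R. Acad.
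Sci. Paris S\'er. I Math. 327 (1998), 849--854.
\bibitem{GK} H. Garcke and P. Knopf, Weak solutions of the Cahn--Hilliard system
with dynamic boundary conditions: A gradient flow approach, SIAM J. Math. Anal.
52 (2020), 340--369.
\bibitem{Gr} P. Grisvard, Elliptic Problems in Nonsmooth Domains, Pitman, 1985.
\bibitem{KS} P. Knopf and J. Stange, Strong well-posedness and separation
properties for a bulk-surface convective Cahn--Hilliard system with singular
potentials, J. Differential Equations 439 (2025), 113408.
\bibitem{LW} C. Liu and H. Wu, An energetic variational approach for the
Cahn--Hilliard equation with dynamic boundary condition: model derivation and
mathematical analysis, Arch. Ration. Mech. Anal. 233 (2019), 167--247.
\bibitem{McL} W. McLean, Strongly Elliptic Systems and Boundary Integral
Equations, Cambridge University Press, 2000.
\bibitem{MZ} A. Miranville and S. Zelik, The Cahn--Hilliard equation with
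singular potentials and dynamic boundary conditions, Discrete Contin. Dyn. Syst.
28 (2010), 275--310.
\bibitem{MM} L. Modica and S. Mortola, Un esempio di $\Gamma^-$-convergenza,
Boll. Un. Mat. Ital. B (5) 14 (1977), 285--299.
\bibitem{MS} A. Moiola and E.\,A. Spence, Is the Helmholtz equation really
sign-indefinite?, SIAM Rev. 56 (2014), 274--312.
\end{thebibliography}}

\end{document}
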